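\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ih}[2]{I\!H^{#1}(#2)}

\begin{document}
\pagestyle{plain}

\title{Quotients by groups of rank one and the Lefschetz inequalities for
non-projective varieties}
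\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Suppose $X$ is a complete irreducible complex variety of dimension $n$. If $X$
is projective then the hard Lefschetz theorem gives
\begin{equation}
\label{ineq}
\dim \ih{i}{X} \leq \dim \ih{i+2}{X} \qquad \textrm{for } i<n.
\end{equation}
If $X$ is not projective then its intersection cohomology is still pure and
still satisfies Poincar\'e duality. However the proof of (\ref{ineq}) is lost,
since $X$ need not carry a single non-trivial line bundle. Whether the
inequalities are lost with it seems to be unknown, even for smooth $X$. For
simplicial toric varieties they follow from the solution of the $g$-conjecture
for spheres \cite{ad,pp}, which relies on deforming the toric cohomology ring.
For other complete toric varieties they are a case of an open conjecture of
Stanley \cite{st1}.

Many non-projective varieties arise as quotients, because a projective variety
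with a group action can have far more complete quotients than geometric
invariant theory provides \cite{bs}. Kiem and Woolf \cite{kw} showed that the
intersection cohomology of a singular symplectic quotient can often be found by
truncating a complex which comes from upstairs. In this paper we use a
truncation of the same kind to find the Lefschetz inequalities upstairs, where
an ample class is still available. We prove that (\ref{ineq}) holds whenever $X$
is complete and
\begin{enumerate}
\item[(a)] $X$ is the union of two quasi-projective open subsets; or
\item[(b)] $X$ is a good quotient of a quasi-projective variety by $\cc^*$; or
\item[(c)] $X$ is a good quotient of a quasi-projective variety by $SL_2$,
acting with finite stabilisers.
\end{enumerate}
There is no condition on the singularities. In each case $\ih{i}{X}(-1)$ is
isomorphic to a Hodge substructure of $\ih{i+2}{X}$ for $i<n$, so that for
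smooth $X$ we have $h^{p,q}\leq h^{p+1,q+1}$ when $p+q<n$. The same is true with
coefficients in any pure Hodge module, and for proper maps in place of complete
varieties. The result is thus a numerical form of the relative hard Lefschetz
theorem for maps which need not be projective, even locally on the target.

In \S\ref{hodge} we record two consequences of the Hodge theory of projective
maps, and in \S\ref{quotients} we build a projective variety to which they can
be applied. Case (b) is theorem \ref{circle}. Case (a), in which no group
appears, is deduced from it in \S\ref{charts}. For singular $X$ the action used
there will in general have fixed points, and this is why the truncation is
needed. Case (c) is theorem \ref{sl2}. Its proof uses the signs in the
Hodge--Riemann relations as well as the hard Lefschetz theorem. For $SL_2$ acting
on $(\pp^1)^n$ it is exactly the Erd\H{o}s--Ko--Rado theorem, as we explain in
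\S\ref{ekr}. Finally, in \S\ref{hamiltonian}, we show that the circle reductions
of a hard Lefschetz symplectic manifold satisfy (\ref{ineq}), at singular as well
as regular levels.

Several of the ideas have earlier sources. The use of the hard Lefschetz theorem
in lemma \ref{heavy} goes back to Kalai and Stanley, who obtained the
inequalities for simplicial spheres of codimension one in the boundary of a
polytope (see \cite{st2}). This is the closest precedent we know for (b). The
same device appears in \cite{be}. Lemma \ref{inertia} is a Hodge-theoretic form
of Cvetkovi\'c's inertia bound, which is known to give a proof of the
Erd\H{o}s--Ko--Rado theorem \cite{gm}. The computation of the cohomology of a
quotient from fixed points follows \cite{bs,k1,k2}.

We have not been able to decide whether (\ref{ineq}) holds for every complete
variety. As we note in remark \ref{limit}, this amounts to extending (b) to tori
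of higher rank.

\tableofcontents

\section{Hodge modules}
\label{hodge}
A variety is a reduced separated scheme of finite type over $\cc$. We work in
Saito's bounded derived category of mixed Hodge modules \cite{sa1,sa2}. All
functors are derived. The cohomology functors $\cH^j$ and the truncations
$\tau_{\leq 0}$ and $\tau_{>0}$ refer to the $\mathbf{t}$-structure which lifts
the perverse one. We use the following facts (compare \cite[\S\S4--5]{bbd}).
\begin{enumerate}
\item[(H1)] A complex has weights $\leq v$ if each $\cH^j$ has weights
$\leq v+j$, and similarly for $\geq v$. It is pure of weight $v$ if both hold.
The functors $f^*$ and $f_!$ preserve the first condition, and $f_*$ and $f^!$
preserve the second.
\item[(H2)] A pure complex is the direct sum of its shifted cohomology modules.
A pure module $\cF$ of weight $w$ is semisimple and polarisable. In particular
its Verdier dual $\DD\cF$ is isomorphic to $\cF(w)$.
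\item[(H3)] A simple module is the intermediate extension of its restriction to
any open set meeting its support. Its restriction to a nowhere dense locally
closed subset of its support lies in degrees $<0$.
\item[(H4)] If the fibres of $f$ have dimension at most $d$ then $f_!$ takes
complexes in degrees $\leq 0$ to complexes in degrees $\leq d$.
\end{enumerate}

The Grothendieck group $K(Y)$ of mixed Hodge modules on $Y$ is free on the simple
modules, and so is graded by weight. We write $x\geq 0$ if every simple module
has non-negative coefficient in $x$, and we write $\LL$ for the Tate twist
$(-1)$, which raises weights by $2$. If $\mathcal{A}$ is a pure complex of weight
$v$ then the part of $[\mathcal{A}]$ of weight $v+j$ is
$(-1)^j[\cH^j\mathcal{A}]$.

Once an integer $v$ has been fixed we put $\overline{x}=\LL^v\DD x$. This
involution commutes with proper push-forward and with restriction to open sets.
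It takes a simple module $\cF$ of weight $v+m$ to $\cF(m)$, which has weight
$v-m$. Hence
\begin{equation}
\label{vanish}
\overline{x}=-x \textrm{ and } x \textrm{ has only weights} \leq v
\quad\implies\quad x=0.
\end{equation}

\begin{definition}
A proper map $f:X\to S$ is \emph{unimodal} if, for every pure Hodge module $\cF$
on $X$ and every $j<0$, the module $(\cH^jf_*\cF)(-1)$ is isomorphic to a direct
summand of $\cH^{j+2}f_*\cF$. A complete variety is unimodal if its map to a
point is.
\end{definition}

By semisimplicity this is the inequality
$\LL[\cH^jf_*\cF]\leq[\cH^{j+2}f_*\cF]$ in $K(S)$, and it is enough to check it
for simple $\cF$. Taking $\cF$ to be the intersection cohomology module of a
unimodal variety we obtain (\ref{ineq}), together with its refinement for Hodge
structures.

\begin{lemma}
\label{local}
Unimodality is Zariski local on the target, and a composite of unimodal maps is
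unimodal.
\end{lemma}
\begin{proof}
By (H3) the multiplicity of a simple module can be read off on any open set
meeting its support. This proves the first statement. By duality and (H2), $f$ is
unimodal if, and only if, each $f_*\cF$ is a direct sum of strings
$\bigoplus_{r=0}^m\mathcal{P}(-r)[m-2r]$ with $\mathcal{P}$ a pure module. The
Clebsch--Gordan formula shows that a unimodal map takes a string to a sum of
strings.
\end{proof}

For the rest of this section let $g:M\to S$ be a projective map, $\ell$ the
Chern class of a relatively ample line bundle, and $\cG$ a polarised pure Hodge
module of weight $v$ on $M$. Put $H^j=\cH^jg_*\cG$ and $H=\bigoplus_jH^j$. The
polarisation of $\cG$ gives a perfect pairing between $H^{-m}$ and $H^m$.

\begin{theorem}[{\cite[5.3.1]{sa1}}]
\label{saito}
For $m\geq 0$ the map $\ell^m:H^{-m}\to H^m(m)$ is an isomorphism. On the
primitive part $P^{-m}=\ker\ell^{m+1}\subset H^{-m}$ the form
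$(-1)^{m(m-1)/2}\langle\,\cdot\,,\ell^m\,\cdot\,\rangle$ is a polarisation.
\end{theorem}

In particular projective maps are unimodal. We need two further consequences.

\begin{lemma}
\label{heavy}
Suppose $B$ is the quotient of $H$ by a graded submodule which is stable under
$\ell$. Then $[B^{-m}]\geq[B^m(m)]$ for all $m\geq0$.
\end{lemma}
\begin{proof}
The isomorphism $\ell^m$ induces a surjection $B^{-m}\to B^m(m)$.
\end{proof}

For a closed subset $\imath:W\hookrightarrow M$ let $I_W^j\subset H^j$ be the
image of $\cH^jg_*\imath_*\imath^!\cG$. These are the classes supported on $W$.
Clearly $I_W$ is stable under $\ell$.

\begin{lemma}
\label{inertia}
Suppose $W$ and $W'$ are disjoint closed subsets of $M$ with $I_W=I_{W'}$. Then
for all $m\geq 0$
$$
[I_W^{-m}]\leq\sum_{r\geq1}(-1)^{r-1}\LL^r[H^{-m-2r}].
$$
\end{lemma}
\begin{proof}
Let $\imath'$ be the inclusion of $W'$. The composite
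$\imath_*\imath^!\cG\to\cG\to\imath'_*\imath'^*\cG$ is zero because the supports
are disjoint, and its second arrow is dual to $\imath'_*\imath'^!\cG\to\cG$.
Therefore $I_W^{-m}$ is orthogonal to $I_{W'}^m=I_W^m$, and the form
$\langle\,\cdot\,,\ell^m\,\cdot\,\rangle$ vanishes on $I_W^{-m}$.

The Lefschetz decomposition $H^{-m}=\bigoplus_{r\geq0}\ell^rP^{-m-2r}(-r)$ is
orthogonal for this form. By theorem \ref{saito} the form is, up to one overall
sign, a polarisation on the sum of the terms with $r$ even. A polarisation is
non-degenerate on every submodule, so $I_W^{-m}$ meets this sum in zero. It
therefore embeds in the sum of the terms with $r$ odd. Substituting
$[P^{-k}]=[H^{-k}]-\LL[H^{-k-2}]$ gives the result.
\end{proof}

\section{Quotients}
\label{quotients}
Let $G$ be $\cc^*$ or $SL_2$. A \emph{good quotient} of a $G$-variety $U$ is an
invariant affine map $p:U\to X$ with $\cO_X=(p_*\cO_U)^G$. Each fibre of $p$
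contains a unique closed orbit, and the restriction of $p$ to a closed invariant
subvariety is a good quotient onto a closed subvariety of $X$. In particular the
fixed locus $F\subset U$ embeds in $X$, and we use the same letter for its image.

Suppose that $U$ is quasi-projective, that $f:X\to S$ is proper and, if $G=SL_2$,
that all stabilisers are finite. We wish to show that $f$ is unimodal. By lemma
\ref{local} we may take $S$ to be affine. Let $\cF$ be a simple module on $X$
with support $Y$. The variety $F$ is quasi-projective and proper over $S$, hence
projective over $S$. So if $Y\subset F$ the required inequalities follow from
theorem \ref{saito}.

Otherwise $Y\setminus F$ is dense in $Y$, and the fibres over it are single
orbits with finite stabilisers. Since $G$ is connected $p^{-1}(Y\setminus F)$ is
irreducible. The normalisation of its closure is quasi-projective and has the
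normalisation of $Y$ as a good quotient. Moreover $\cF$ is the push-forward of a
simple module on the normalisation of $Y$. We have therefore reduced the problem
to the following situation.

\begin{assumption}
\label{standing}
The base $S$ is affine, $U$ and $X$ are normal and irreducible, $F\neq X$, and
$\cF$ is a simple module of weight $w$ with support $X$.
\end{assumption}

\subsection{Completing the orbits}
\label{completing}
We embed $SL_2$, the group of matrices
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant one,
as the open set $e\neq0$ of the quadric
$$
Q=\{ad-bc=e^2\}\subset\pp^4.
$$
We embed $\cc^*$ as the diagonal torus, whose closure is the conic
$\cc^*\cup\{0,\infty\}$. Let $\overline{G}$ be the closure of $G$, let $G$ act on
$U\times\overline{G}$ by $\gamma(u,x)=(\gamma u,x\gamma^{-1})$, and form the
relative geometric invariant theory quotient
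$$
\overline{U}=\mathrm{Proj}_X\bigoplus_{k\geq0}
\big(p_*\cO_U\otimes H^0(\overline{G},\cO(k))\big)^G.
$$
This is projective over $X$, and hence proper over $S$. Left multiplication on
$\overline{G}$ induces a $G$-action on it, and $(u,x)\mapsto xu$ identifies the
open set $e\neq0$ equivariantly with $U$. (For $\cc^*$ this is the familiar
master space or birational cobordism, see \cite{th,wl}.)

We call a closed subset $Z$ of $\overline{U}$ an \emph{attractor} with
\emph{basin} $O$ if $O$ is open, the action of some one-parameter subgroup of $G$
on $O$ extends to an action of the multiplicative monoid $\cc$, and
$Z=0\cdot O$.

Suppose first that $G=\cc^*$. Let $A_0$ and $A_\infty$ be the sets of $u\in U$
for which $tu$ has a limit in $U$ as $t\to0$ and as $t\to\infty$ respectively.
They are closed, and
\begin{equation}
\label{fibres}
A_0\cup A_\infty=p^{-1}(F),\qquad A_0\cap A_\infty=F.
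\end{equation}
The point $(u,0)$ is semistable precisely when, locally over $X$, there is a
function $\phi$ on $U$ with $\phi(u)\neq0$ which is homogeneous of some negative
weight, that is when $u\notin A_0$. Similarly $(u,\infty)$ is semistable precisely
when $u\notin A_\infty$. Thus $\overline{U}\setminus U$ is the disjoint union of
two attractors $Z_0$ and $Z_\infty$, with basins
$$
O_0=Z_0\sqcup(U\setminus A_0)\qquad\textrm{and}\qquad
O_\infty=Z_\infty\sqcup(U\setminus A_\infty).
$$

Now suppose that $G=SL_2$. All orbits in $U$ are closed with finite stabilisers,
so every point of $U\times Q$ is stable and $\overline{U}$ is the orbit space.
The boundary of $Q$ consists of matrices of rank one up to scale, and taking the
image of the matrix defines an equivariant map $\overline{U}\setminus U\to\pp^1$.
Let $W$ and $W'$ be the fibres of this map given by $c=d=e=0$ and $a=b=e=0$. The
formula
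$$
t\cdot(a:b:c:d:e)=(a:b:t^2c:t^2d:te)
$$
shows that $W$ is an attractor with basin $O=\overline{U}\setminus W'$.

\subsection{A projective model}
The completion $\overline{U}$ need not be projective over $S$. Since $U$ is
quasi-projective this can be repaired by changing only the boundary.

\begin{lemma}
\label{model}
There are an irreducible $G$-variety $M$, projective over $S$, and an equivariant
$S$-map $\pi:M\to\overline{U}$ which is an isomorphism over $U$.
\end{lemma}
\begin{proof}
Embed $U$ equivariantly in a projective space $\pp^N$ \cite{su} and let $M_1$ be
its closure in $\pp^N\times S$. By \cite[I, 5.7.12]{rg}, applied to the closure
of $U$ in $M_1\times_S\overline{U}$, there is an ideal sheaf $\mathcal{I}$ on
$M_1$, trivial on $U$, such that $U\to\overline{U}$ extends to the blowup of
$\mathcal{I}$. The same is then true of each translate $\gamma\mathcal{I}$.

Let $M$ be the blowup of the invariant ideal $\sum_\gamma\gamma\mathcal{I}$. Near
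any point of $M$ the pull-back of this sum is generated by a section of one of
its terms. That term pulls back to an invertible ideal, so $U\to\overline{U}$
extends near the point. The extensions agree because $\overline{U}$ is separated.
Finally $U$ is both dense and closed in $\pi^{-1}(U)$, so the two are equal.
\end{proof}

From now on $Z_0$, $O_0$, $W$ and so on denote the preimages in $M$ of the sets
defined above, and we continue to call them attractors and basins. Let
$q:M\to X$ be the projection and put $g=fq$.

Choose a smooth dense open set $X^\circ\subset X\setminus F$ over which $p$ is a
smooth fibre bundle. Let $\cG$ be the intermediate extension to $M$ of
$p^*(\cF|_{X^\circ})[\dim G]$. It is a simple module of weight
$$
v=w+\dim G,
$$
and we use this $v$ to define $x\mapsto\overline{x}$. It is equivariant, since
its two pull-backs to $G\times M$ are shifts of simple modules which agree on a
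dense open set. For a locally closed subset $T$ of $M$ we put
$$
\cG_T=(q|_T)_!(\cG|_T).
$$
This is a complex on $X$, and its class in $K(X)$ is additive in $T$.

\begin{lemma}
\label{attractor}
Suppose $\imath:Z\hookrightarrow M$ is an attractor with basin $O$. Then $\cG_Z$
and $\cG_O$ are pure of weight $v$, and $[\cG_O]=\overline{[\cG_Z]}$. The natural
map $q_*\imath_*\imath^!\cG\to\cG_O$ is an isomorphism.
\end{lemma}
\begin{proof}
Apply the contraction principle for equivariant complexes (see \cite{br}) to
$\pi_*\cG$. Together with proper base change it shows that restriction
$$
(q|_O)_*(\cG|_O)\longrightarrow\cG_Z
$$
is an isomorphism. By (H1) the left hand side has weights $\geq v$ and the right
hand side has weights $\leq v$, so $\cG_Z$ is pure. The other statements follow
by applying $\DD$ and using $\DD\cG\cong\cG(v)$.
\end{proof}

\section{Quotients by $\cc^*$}
\label{torus}
\begin{theorem}
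\label{circle}
Suppose $X$ is a good quotient of a quasi-projective variety by $\cc^*$. Then
every proper map $f:X\to S$ is unimodal.
\end{theorem}

We work under assumption \ref{standing}, so that $v=w+1$. When there are no fixed
points in $U$ we can apply lemma \ref{heavy} to the cohomology of $Z_0$. In
general we must add part of the contribution of $F$.

\subsection{The truncation}
Put $\cE=\cG_{A_\infty}$, a complex supported on $F$. Braden's theorem on
hyperbolic localisation \cite{br}, applied to the equivariant module $\cG|_U$ on
the normal variety $U$, states that
$$
\cE\cong(p|_{A_0})_*\,\imath_0^!\cG,
$$
where $\imath_0$ is the inclusion of $A_0$. By (H1) and duality it follows that
\begin{equation}
\label{braden}
\cE\textrm{ is pure of weight }v\qquad\textrm{and}\qquad
[\cG_{A_0}]=\overline{[\cE]}.
\end{equation}
Put $e_-=[\tau_{\leq0}\cE]$ and $e_+=[\tau_{>0}\cE]$. Then $e_-$ has only weights
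$\leq v$ and $e_+$ has only weights $>v$. Define
$$
\alpha=[\cG_{Z_0}]+e_+\in K(X).
$$
When $U$ is smooth and $\cG$ is constant on it, $\cE$ lies in a single degree on
each component of $F$, namely the number of negative weights minus the number of
positive ones. The truncation then makes the same choice between these two
numbers as the perversity of \cite[\S5]{kw}.

\begin{proposition}
\label{key}
$\alpha-\overline{\alpha}=(\LL-1)[\cF]$ in $K(X)$.
\end{proposition}
\begin{proof}
Since $O_0=Z_0\sqcup(U\setminus A_0)$, lemma \ref{attractor} and (\ref{braden})
give
$$
\overline{[\cG_{Z_0}]}=[\cG_{Z_0}]+[\cG_U]-\overline{e_-}-\overline{e_+},
$$
and therefore
\begin{equation}
\label{difference}
\alpha-\overline{\alpha}=\overline{e_-}+e_+-[\cG_U].
\end{equation}
Let $\delta=\alpha-\overline{\alpha}-(\LL-1)[\cF]$. As $\cF$ has weight $v-1$ we
have $\overline{[\cF]}=\LL[\cF]$, so that $\overline{\delta}=-\delta$. Note also
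that if $T\subset X$ is locally closed and nowhere dense then, by (H1) and (H3),
$[\cF|_T]$ has only weights $\leq w-1$. Thus
\begin{equation}
\label{bound}
(\LL-1)[\cF|_T]\textrm{ has only weights}\leq v.
\end{equation}
We show that $\delta$ vanishes on three successively larger open sets.

After shrinking $X^\circ$ we may assume that $p$ is a trivial bundle over it with
fibre $\cc^*$. Then $[\cG_U]=(1-\LL)[\cF]$ on $X^\circ$, and $\delta$ vanishes
there by (\ref{difference}).

The restriction of $\delta$ to $X\setminus F$ is therefore supported on
$T=X\setminus(F\cup X^\circ)$. The complex $\cG|_{p^{-1}T}$ has weights $\leq v$
and lies in degrees $\leq-1$. The fibres of $p$ over $T$ are curves, so by (H4)
the complex $\cG_U|_T$ has weights $\leq v$ and lies in degrees $\leq 0$. Hence
its class has only weights $\leq v$. By (\ref{difference}) and (\ref{bound}) the
same is true of $\delta|_{X\setminus F}$, which is then zero by (\ref{vanish}).

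So $\delta$ is supported on $F$. By (\ref{fibres}) and (\ref{braden}) we have
$[\cG_U]|_F=[\cE]+\overline{[\cE]}-[\cG|_F]$. Substituting in (\ref{difference})
we find that
$$
(\alpha-\overline{\alpha})|_F=[\cG|_F]-e_--\overline{e_+}.
$$
Each term on the right has only weights $\leq v$. A second use of (\ref{bound})
and (\ref{vanish}) shows that $\delta=0$.
\end{proof}

\subsection{Proof of theorem \ref{circle}}
Let $H^j=\cH^jg_*\cG$ and let $\ell$ be a relatively ample class on $M$, as in
\S\ref{hodge}. Consider the open sets
$$
O_\infty\ \subset\ O_\infty\sqcup A_\infty=M\setminus Z_0\ \subset\ M.
$$
The complexes $f_*\cG_{O_\infty}$, $f_*\cE$ and $f_*\cG_{Z_0}$ are pure of weight
$v$, by lemma \ref{attractor}, (\ref{braden}) and the properness of $f$. All the
connecting maps in the associated long exact sequences therefore vanish. We obtain
graded submodules $H''\subset H'\subset H$, stable under $\ell$, with
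$$
H'/H''=\cH^*f_*\cE\qquad\textrm{and}\qquad H/H'=\cH^*f_*\cG_{Z_0}.
$$
By (H2) the map $\tau_{\leq0}\cE\to\cE$ is split, so
$\cH^*f_*\tau_{\leq0}\cE$ is a submodule of $H'/H''$. Let $N\subset H'$ be its
preimage.

We claim that $N$ is stable under $\ell$. This can be checked on the underlying
constructible complexes. The action contracts $A_\infty$ onto $F$, so the
restriction of $\ell$ to $A_\infty$ is the pull-back under $p$ of a class
$\ell'\in H^2(F;\qq)$. By the projection formula $\ell$ acts on $\cE$ as
multiplication by $\ell'$. Multiplication by a cohomology class of $F$ commutes
with every morphism of complexes on $F$, and in particular with
$\tau_{\leq0}\cE\to\cE$. This proves the claim.

Put $B=H/N$, so that $\sum_j(-1)^j[B^j]=f_*\alpha$. Push forward the identity of
proposition \ref{key} and take the part of weight $v-m$, where $m\geq0$. After
cancelling the sign $(-1)^m$ this reads
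$$
[B^{-m}]-[B^m(m)]=[\cH^{1-m}f_*\cF]-\LL[\cH^{-1-m}f_*\cF].
$$
The left hand side is non-negative by lemma \ref{heavy}. Taking $m=-1-j$ gives
the required inequality for each $j<0$. \qed

\subsection{Varieties with two charts}
\label{charts}
We now show how to recognise a good quotient by $\cc^*$ from within. The
construction is of the kind used by Hausen in \cite{ha}.

\begin{proposition}
\label{construction}
Let $D$ and $E$ be Weil divisors on a normal irreducible variety $X$. Suppose $X$
is covered by affine open sets $V_i$, each of which is the complement of the
support of an effective divisor linearly equivalent to $m_iD+n_iE$ with $m_i>0$.
Then $X$ is a good quotient of a quasi-projective variety by $\cc^*$.
\end{proposition}
\begin{proof}
We may assume that the cover is finite. Consider the bigraded domain
$$
R=\bigoplus_{m,n\in\zz}H^0(X,\cO(mD+nE))
$$
and let $s_i\in R$ be the section defining the $i^{th}$ divisor. Then
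$R[s_i^{-1}]$ is the corresponding ring of sections over $V_i$. For each pair
$i,j$ choose a finite set $\Phi_{ij}$ of functions on $V_i$ whose common zero set
is $V_i\setminus V_j$. Replacing them by powers we may assume that
$\phi/s_j\in R[s_i^{-1}]$ for all $\phi\in\Phi_{ij}$.

Take these elements $\phi/s_j$, together with finitely many generators of
$\cO(V_i)$, and multiply them by a power of $s_i$ large enough that they lie in
$R$ and have $m>0$. Do this for every $i$, and let $R'\subset R$ be generated by
the resulting elements and the $s_i$. The grading by $m$ defines a projective
variety $\mathrm{Proj}\,R'$, and the grading by $n$ defines an action of $\cc^*$
on it. Let $U$ be the union of the invariant affine open sets
$U_i=\{s_i\neq0\}$.

The invariant functions on $U_i$ form the part of $R'[s_i^{-1}]$ of bidegree
$(0,0)$, which is $\cO(V_i)$. So we have good quotients $U_i\to V_i$. They agree
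generically and so define a map $p:U\to X$. Suppose $u\in U_i$ and
$p(u)\in V_j$. Then some $\phi\in\Phi_{ij}$ is non-zero at $u$. Since $s_j$
divides $\phi$ in $R'[s_i^{-1}]$ we have $u\in U_j$. Thus $p^{-1}(V_j)=U_j$ and
$p$ is a good quotient.
\end{proof}

\begin{theorem}
\label{two}
Let $f:X\to S$ be a proper map. Suppose every point of $S$ has an open
neighbourhood whose preimage is the union of two quasi-projective open subsets.
Then $f$ is unimodal.
\end{theorem}
\begin{proof}
By lemma \ref{local} we may assume that $X=X_1\cup X_2$ with $X_1$ and $X_2$
quasi-projective. Passing to the normalisation of the support of a simple module,
we may also assume that $X$ is normal and irreducible. If one of the two open
sets becomes empty we replace it by the other.

There is an ample Cartier divisor $D_k$ on $X_k$ with finitely many sections whose
non-vanishing loci are affine and cover $X_k$. Extend $D_k$ to a Weil divisor on
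$X$ by taking its closure and adding a large multiple of each prime divisor in
$X\setminus X_k$. Then the sections extend to $X$ and vanish along these prime
divisors. The complement of an affine open subset of $X$ has pure codimension
one, so each of the affine sets is the complement of the divisor of the
corresponding section. Now apply proposition \ref{construction} with $D=D_1$ and
$E=D_2-D_1$, and then theorem \ref{circle}.
\end{proof}

By lemma \ref{local} any tower of such maps is also unimodal.

\begin{corollary}
A complete variety $X$ is unimodal in each of the following cases:
\begin{enumerate}
\item $X\setminus\{x\}$ is quasi-projective for some point $x$;
\item $X$ is normal and irreducible and its divisor class group has rank at
most two;
\item $X$ is normal and irreducible, its divisor class group has rank three, and
any two of its points lie in a common affine open set.
\end{enumerate}
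\end{corollary}
\begin{proof}
In the first case we cover $X$ by $X\setminus\{x\}$ and an affine neighbourhood
of $x$.

In the other cases we may assume that $\dim X>0$. Choose a finite affine cover
$\{V_i\}$, with the $V_i\times V_i$ covering $X\times X$ in the third case. Let
$E_i$ be the divisor $X\setminus V_i$. As $X$ is complete no positive combination
of the $E_i$ is zero in $\mathrm{Cl}(X)\otimes\qq$, so there is a linear form $m$
which is positive on all of them. For $x\in X$ let $C_x$ be the polytope of
classes with $m=1$ which are non-negative combinations of those $E_i$ with
$x\in V_i$. The support of any such combination has as its complement an affine
neighbourhood of $x$.

If there is a rational line in the hyperplane $m=1$ meeting every $C_x$ then,
after clearing denominators, proposition \ref{construction} applies. In the second
case the hyperplane is itself at most a line. In the third it is a plane and any
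two of the $C_x$ meet. Their images under a rational projection to a line are
finitely many pairwise intersecting intervals, and so have a rational point in
common. The preimage of this point is the required line.
\end{proof}

The intersection Betti numbers of a complete toric variety form the toric
$h$-vector of its fan \cite{fi}. We therefore obtain the following case of
Stanley's conjecture, in which the cones need not be simplicial.

\begin{corollary}
If a complete rational fan is the union of two quasi-projective subfans then its
toric $h$-vector is unimodal.
\end{corollary}

\begin{example}
Take the fan over the faces of a three dimensional cube and move its eight rays
slightly, to generic rational positions. The resulting complete toric variety has
no non-trivial line bundles (cf.\ \cite[\S3.4]{fu}). The three cones around any
one ray still form a quasi-projective fan, because each contains a ray which is
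in neither of the others, so that the original strictly convex function deforms.
Two opposite triples cover the fan. Thus theorem \ref{two} applies to varieties
on which no line bundle could serve as a Lefschetz operator.
\end{example}

\begin{remark}
\label{limit}
The construction of proposition \ref{construction} shows equally that a normal
variety covered by $r$ quasi-projective open sets is a good quotient of a
quasi-projective variety by a torus of rank $r-1$. The extension of theorem
\ref{circle} to all tori would therefore show that every proper map is unimodal.
Our argument cannot simply be iterated: it uses a Lefschetz operator upstairs but
produces only inequalities downstairs.
\end{remark}

\section{Quotients by $SL_2$}
\label{nonabelian}
\begin{theorem}
\label{sl2}
Suppose $X$ is a good quotient of a quasi-projective variety by $SL_2$, acting
with finite stabilisers. Then every proper map $f:X\to S$ is unimodal.
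\end{theorem}

Again we work under assumption \ref{standing}, so that now $v=w+3$.

\begin{lemma}
\label{count}
$[\cG_M]=(\LL-\LL^3)[\cF]+(1+\LL)[\cG_W]$ in $K(X)$.
\end{lemma}
\begin{proof}
The boundary $M\setminus U$ maps equivariantly to $\pp^1$. It is therefore the
disjoint union of $W'$, which is a translate of $W$, and a copy of $\cc\times W$
swept out by a unipotent subgroup. As $\cG$ is equivariant the boundary
contributes $(1+\LL)[\cG_W]$.

By Luna's slice theorem \cite{lu}, \'etale locally on $X$ we have
$U=G\times_\Gamma V$ and $X=V/\Gamma$ with $\Gamma$ finite. Let $\cF'$ be the
intermediate extension to $V$ of the generic pull-back of $\cF$. Then $\cF$ is
the $\Gamma$-invariant part of the push-forward of $\cF'$, and $\cG|_U$ is the
$\Gamma$-invariant part of the push-forward of $\qq_G[3]\boxtimes\cF'$. The
compactly supported cohomology of $G$ is $\qq(-1)$ in degree $3$ and $\qq(-3)$ in
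degree $6$, and translations act trivially on it. Hence $\cG_U$ has cohomology
only in degrees $0$ and $3$, and these two modules are intermediate extensions
from $X^\circ$. Over $X^\circ$ the orbit maps identify the rational cohomology of
each fibre with that of $G$, independently of the base point. So the two modules
are $\cF(-1)$ and $\cF(-3)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{sl2}]
Let $H^j=\cH^jg_*\cG$. The connected group $G$ acts trivially on $S$, and hence on
the perverse sheaves underlying the $H^j$. Since $W'$ is a translate of $W$ we
have $I_W=I_{W'}$. The two sets are disjoint, so lemma \ref{inertia} applies.

We have $M=O\sqcup W'$, and $\cG_O$ and $\cG_{W'}\cong\cG_W$ are pure of weight
$v$ by lemma \ref{attractor}. The last statement of that lemma then gives short
exact sequences
$$
0\longrightarrow I_W^j\longrightarrow H^j\longrightarrow\cH^jf_*\cG_W
\longrightarrow0.
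$$
Form the following sums, without signs, in $K(S)$:
$$
h=\sum_j[H^j],\qquad \beta=\sum_j[\cH^jf_*\cG_W],\qquad
\varphi=\sum_j[\cH^jf_*\cF].
$$
Thus $\sum_j[I_W^j]=h-\beta$. Push forward the identity of lemma \ref{count} and
multiply the part of weight $u$ by $(-1)^{u-v}$. Since $v-w$ is odd we obtain
$$
h=(\LL^3-\LL)\varphi+(1+\LL)\beta=(1+\LL)\gamma,\qquad\textrm{where}\quad
\gamma=(\LL^2-\LL)\varphi+\beta.
$$
The right hand side of the inequality in lemma \ref{inertia} is the part of
weight $v-m$ of $\sum_{r\geq1}(-1)^{r-1}\LL^rh=\LL\gamma$. So that lemma says that
$$
\LL\gamma-(h-\beta)=\beta-\gamma=\LL(1-\LL)\varphi
$$
is non-negative in all weights $\leq w+3$. In other words $(1-\LL)\varphi$ is
non-negative in all weights $\leq w+1$. Its part of weight $w+j+2$ is
$[\cH^{j+2}f_*\cF]-\LL[\cH^jf_*\cF]$, which is therefore non-negative for $j<0$.
\end{proof}

\subsection{Example}
\label{ekr}
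(cf.\ \cite[\S4.4]{kw} and \cite{bs}) Let $\mathcal{A}$ be a maximal family of
pairwise intersecting subsets of $\{1,\ldots,n\}$. It is closed under taking
supersets and contains exactly one of each pair of complementary sets. Suppose
that it contains no singleton. Let $U\subset(\pp^1)^n$ be the open set of
configurations in which no set of coincident points belongs to $\mathcal{A}$.
This is the stable set of a linearisation only when $\mathcal{A}$ consists of the
sets with more than half the total weight, for some choice of weights.

Every configuration in $U$ has three distinct points, and fixing these gives a
local slice. So $U$ is a Zariski locally trivial $PGL_2$-bundle over a smooth
scheme $X$ of dimension $n-3$. To see that $X$ is separated and complete, consider
a one-parameter family of configurations of distinct points, and the dual tree of
its stable limit. Orient each edge towards the side whose markings form a set in
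$\mathcal{A}$. Because $\mathcal{A}$ is intersecting each vertex has at most one
outgoing edge. There is therefore exactly one sink, and it gives the unique limit
in $X$.

In a configuration outside $U$ there is exactly one point of $\pp^1$ at which the
set of markings belongs to $\mathcal{A}$. Hence the Hodge--Deligne polynomial of
$X$ is a polynomial $P(q)=\sum_ib_{2i}(X)q^i$, given by
$$
(q^3-q)P(q)=(q+1)^n-(q+1)\sum_{A\in\mathcal{A}}q^{n-|A|}.
$$
Using Poincar\'e duality we can rewrite this as
$(1-q)P(q)=(1+q)^{n-1}-\sum_{A\in\mathcal{A}}q^{|A|-1}$, so that
$$
b_{2k-2}(X)-b_{2k-4}(X)=\binom{n-1}{k-1}-\#\{A\in\mathcal{A}:|A|=k\}.
$$
Theorem \ref{sl2} says that this is non-negative for $k\leq n/2$. Every
intersecting family lies in a maximal one, and a maximal family which contains a
singleton has exactly $\binom{n-1}{k-1}$ sets of size $k$. So we recover the
Erd\H{o}s--Ko--Rado theorem \cite{ekr}: for $k\leq n/2$ an intersecting family of
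$k$-element sets has at most $\binom{n-1}{k-1}$ members.

\section{Hamiltonian circle actions}
\label{hamiltonian}
Of theorem \ref{saito}, the argument of \S\ref{torus} uses only the hard
Lefschetz isomorphism, and it has a symplectic counterpart. Let $(M,\omega)$ now
be a compact connected symplectic manifold of dimension $2n$ with a Hamiltonian
circle action. Suppose $0$ is an interior point of the image of the moment map
$\mu$, and put $Z=\mu^{-1}(0)$ and $M_0=Z/S^1$. Lin \cite{li} has shown that the
hard Lefschetz property need not pass from $M$ to $M_0$, even when $0$ is a
regular value. Its numerical consequences do.

\begin{theorem}
Suppose $\omega^{n-k}:H^k(M;\mathbb{R})\to H^{2n-k}(M;\mathbb{R})$ is an
isomorphism for all $k\leq n$. Then $\dim\ih{i}{M_0}\leq\dim\ih{i+2}{M_0}$ for all
$i<n-1$.
\end{theorem}
\begin{proof}
For a component $F$ of the fixed point set let $2n_F^-$ and $2n_F^+$ be the index
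and coindex of $\mu$ along $F$. The function $\mu$ is perfect and $\mu^2$ is
equivariantly perfect \cite{k1}. Thus $P_t(M)=\sum_Ft^{2n_F^-}P_t(F)$ and
$$
(1-t^2)P_t^{S^1}(Z)=P_t(M)-\sum_{\mu(F)>0}t^{2n_F^-}P_t(F)
-\sum_{\mu(F)<0}t^{2n_F^+}P_t(F).
$$
By \cite[Corollary 5.3]{kw} the intersection Poincar\'e polynomial of $M_0$ is
$$
IP_t(M_0)=P_t^{S^1}(Z)-\frac{1}{1-t^2}\sum_{\mu(F)=0}
t^{2\min(n_F^-,n_F^+)}P_t(F).
$$
Let $\mathcal{C}$ be the set of components for which either $\mu(F)<0$, or
$\mu(F)=0$ and $n_F^->n_F^+$. Combining the three formulae we find that
$$
(1-t^2)IP_t(M_0)=\sum_{F\in\mathcal{C}}\big(t^{2n_F^-}-t^{2n_F^+}\big)P_t(F).
$$
Let $Y\subset M$ be obtained from $\mu^{-1}(-\infty,-\epsilon]$, for small
$\epsilon>0$, by attaching the negative disc bundles of those $F\in\mathcal{C}$
with $\mu(F)=0$. Since $\mu$ is perfect the restriction $H^*(M)\to H^*(Y)$ is
surjective and $P_t(Y)=\sum_{F\in\mathcal{C}}t^{2n_F^-}P_t(F)$. By Poincar\'e
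duality for each $F$ the last displayed formula becomes
$$
\dim\ih{k}{M_0}-\dim\ih{k-2}{M_0}=b_k(Y)-b_{2n-k}(Y).
$$
For $k\leq n$ the map $\omega^{n-k}:H^k(Y)\to H^{2n-k}(Y)$ is surjective, so the
right hand side is non-negative.
\end{proof}

\end{document}
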